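\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{ex}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\lgw}{\longrightarrow}
\newcommand{\wdh}{\widehat}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Homomorphisms defined by differential equations]{Homomorphisms of analytic algebras defined by differential equations}
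\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We study in this paper the formal relations between analytic functions that are solutions of differential equations. Let $\phi:A\lgw B$ be a homomorphism of analytic $\C$-algebras. A.~Grothendieck \cite{Gr} asked whether the formal relations are generated by the convergent ones, that is, whether
\begin{equation}\label{G}
\Ker(\wdh\phi)=\Ker(\phi)\wdh A.
\end{equation}
When $B$ is a domain, one attaches to $\phi$ three integers $r_1\leq r_2\leq r_3$: its geometric rank, $\dim(\wdh A/\Ker(\wdh\phi))$ and $\dim(A/\Ker(\phi))$. Then (\ref{G}) means that $r_2=r_3$, and $\phi$ is called \emph{regular} if $r_1=r_2$. W.~F.~Osgood \cite{Os} found that $r_1<r_2$ for maps as simple as $(u,uv,ue^v)$. By adding a fourth function, A.~Gabrielov \cite{Ga1} obtained an example with $r_2<r_3$. This also gave a negative answer, already for linear equations, to M.~Artin's question on nested approximation \cite{Ar2}. The general positive results known to us are the following.

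\begin{theorem}\label{known}
Equality (\ref{G}) holds in each of the following cases:
\begin{itemize}
\item[i)] \cite{Ga2}\cite{To1}\cite{BCR1} $B$ is a domain and $\phi$ is regular.
\item[ii)] \cite{Po}\cite{CPR} $B$ and $\phi$ are defined by algebraic power series.
\end{itemize}
\end{theorem}

When $B$ is a domain, ii) is a special case of i); see G.~Rond \cite{Ro}, where positive characteristic is also treated. Statement i) has been extended to other families of power series rings \cite{BCR2}, \cite{B-R}, always for regular homomorphisms. Regularity is equivalent to a linear Chevalley estimate \cite{Iz1}, so the main tool of the subject is missing in all other cases.

Here we prove (\ref{G}) with no assumption on the ranks. A convergent series is called \emph{Noetherian} if it lies in a finitely generated subalgebra of $\C\{y\}$ that is stable under the partial derivatives \cite{To2}, \cite{G-K}. Algebraic, elementary, Pfaffian and abelian functions are Noetherian at their ordinary points, and so are the components of Osgood's map. Our first main result answers Grothendieck's question for this class.\\

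\textbf{Theorem \ref{noeth}} (case of algebras)\textbf{.}
\textit{Let $I\subset\C\{y\}$ be an ideal generated by Noetherian series, and let $\phi:\C\{x\}\lgw\C\{y\}/I$ be defined by Noetherian series. Then $\Ker(\wdh\phi)=\Ker(\phi)\C[[x]]$.}\\

Nilpotent elements are allowed, and the theorem holds for modules. It implies nested Artin approximation for linear systems with Noetherian coefficients and two groups of variables (Corollary \ref{nested}).

We deduce this from a statement that involves only one derivation. Theorem \ref{main} asserts that (\ref{G}) holds when $\phi$ satisfies an ordinary differential equation, transverse to its special fibre, whose linearization has a regular singularity. Its simplest form is our second main result.\\

\textbf{Corollary \ref{euler}.}
\textit{Let $\phi:A\lgw\C\{y\}$ be a homomorphism of analytic algebras, and let $R$ be a finitely generated $A$-subalgebra of $\C\{y\}$ that is stable under $\sum y_j\,\partial/\partial y_j$. Then $R\otimes_A\wdh A\lgw\C[[y]]$ is injective. In particular $\Ker(\wdh\phi)=\Ker(\phi)\wdh A$ and $\wdh\phi(\wdh A)\cap R=\phi(A)$.}\\

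The condition on the singularity is sharp. Gabrielov's functions satisfy such a differential system with one additional simple pole (Example \ref{gab}).

The proof compares the equations of the formal closure of the image with its transversal jets along $\phi$. In Section \ref{sec-slope} we prove a Chevalley estimate with arbitrarily small slope for these jets. We use $L^2$ extension there, in the spirit of \cite{Bo} and \cite{ELS}. In Section \ref{sec-norm} we show that an estimate on orders implies an estimate on the size of the coefficients, with a comparable slope. Two ideas are borrowed for this: the approximation of semigroups of exponents \cite{K-K}, and A.~Joseph's counting proof of Bernstein's inequality \cite{Be}. In Section \ref{sec-gab} we conclude that, for any $\lambda>0$, the equations up to degree $K$ are bounded in terms of the transversal jets of order $\lambda K$. In Section \ref{sec-reg} the differential equation bounds these jets in terms of the equations up to degree $C\lambda K$. Here the linearized equation plays the same part as in B.~Malgrange's version of Maillet's theorem \cite{Ma}. For small $\lambda$ the two bounds force convergence. Noetherian series are treated in Section \ref{sec-noeth}. Theorem \ref{known} is not used.

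Several questions are left open. We do not know whether the formal relations are generated by Gevrey series when the singularity is irregular, nor whether nested approximation holds for nonlinear Noetherian systems. Our proof does not cover positive characteristic.

\subsection{Terminology}
An \emph{analytic algebra} is a quotient of a ring of convergent power series over $\C$. We use freely that the completion of an analytic domain is a domain, and that a formal series algebraic over $\C\{y\}$ converges. The $\m$-adic order of a local ring is denoted by $\nu_\m$.

One variable, always called $u$, is distinguished. A \emph{$u$-monomial} is the product of a power of $u$ and a unit. By the Abhyankar--Jung Theorem, a monic polynomial over $\C[[u,v]]$ or $\C\{u,v\}$ whose discriminant is a $u$-monomial splits when $u$ is replaced by a suitable power $u^q$.

If the variables carry positive integer weights, $\nu(f)$ is the least weight of a monomial of $f$, and $\|f\|_t$ is the sum of the moduli of the coefficients of weight at most $t$. This seminorm is submultiplicative. Unless otherwise stated all the weights are $1$, and $\nu$ is then written $\ord$. The value of the constant $C$ may change from line to line.

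\section{Chevalley's lemma near a dense image}\label{sec-slope}
Let $x=(x_1,\dots,x_d)$, $y=(u,v_2,\dots,v_m)$ and $w=(w_1,\dots,w_d)$, with $d\geq1$. In this section and in Section \ref{sec-gab} we fix the following data.
\begin{itemize}
\item[(a)] A vector $\phi'\in(u\C\{y\})^d$ such that $g\mapsto g(\phi')$ is injective on $\C[[x]]$.
\item[(b)] A $d\times d$ matrix $J$ with entries in $u\C\{y\}$, whose determinant is a $u$-monomial. We set $\s(x):=\phi'+Jw$.
\item[(c)] An irreducible Weierstrass polynomial $P\in\C[[x]][z]$, of degree $e$ and discriminant $\Delta$, such that $\s(\Delta)$ is a $u$-monomial.
\item[(d)] A series $Z\in\C[[y,w]]$ such that $P(\s(x),Z)=0$.
\end{itemize}
The ring $S:=\C[[x]][z]/(P)$ is a complete local domain. We extend $\s$ to $S$ by $\s(z)=Z$. We denote by $\nu_M$ the order on $\C[[y,w]]$ for which the variables $y$ have weight $1$ and the variables $w$ have weight $M$.

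\begin{lemma}\label{slope0}
Let $L$ be a positive integer. If $M$ is large enough, then
$$\nu_M(\s(g))\leq\frac ML\ord(g)\quad\text{for all nonzero }g\in\C[[x]].$$
\end{lemma}

\begin{proof}
Set $D:=(d+1)L$. By (a) and Chevalley's lemma \cite{Ch}, there is $M_0$ such that $\ord(h)\leq D$ implies $\ord(h(\phi'))\leq M_0$. This implies $\nu_M(\s(h))\leq M_0$ for every $M$.

Let $K:=\ord(g)$, which we may assume positive. The terms of $g$ of degree larger than $\max(K,MK/L)$ do not affect the statement, so we may assume that $g$ is a polynomial. On a line with coordinate $t$ on which $g$ has order $K$, the function $|t^D|^2|g|^{-2D/K}$ is bounded near $0$. By the Ohsawa--Takegoshi Theorem \cite{O-T}, $t^D$ extends to a holomorphic germ $h$ such that $|h|^2|g|^{-2D/K}$ is integrable near $0$ in $\C^d$. In particular $\ord(h)\leq D$.

For fixed small $y$ with $u\neq0$, the map $w\mapsto\phi'+Jw$ is an affine bijection with real Jacobian $|\det J|^2$. By Fubini's theorem, $|\s(h)\det J|^2|\s(g)|^{-2D/K}$ is integrable near $0$ in $\C^{m+d}$. Consider the polydisc $|y_i|\leq s$, $|w_i|\leq s^M$. On it we have $|\s(g)|\leq Cs^{\nu_M(\s(g))}$. Since monomials are orthogonal, the integral of $|\s(h)\det J|^2$ over it is at least $C^{-1}s^{2(M_0+\ord(\det J)+m+dM)}$. Letting $s$ tend to $0$, we get
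$$\frac DK\,\nu_M(\s(g))\leq M_0+\ord(\det J)+m+dM.$$
For $M$ large, independently of $g$, the right-hand side is at most $(d+1)M$.
\end{proof}

After a linear change of the variables $x$, we may assume that the initial form of $\Delta$ does not vanish at $(1,0,\dots,0)$. Set
\begin{equation}\label{tau}
\tau(x):=(u^q,u^qv'_2,\dots,u^qv'_d).
\end{equation}
Then $\tau(\Delta)$ is a $u$-monomial, and $P(\tau(x),z)$ splits for a suitable $q$. Its roots define $e$ extensions $\tau_1,\dots,\tau_e:S\lgw\C[[u,v']]$ of $\tau$.

\begin{prop}\label{slope}
Let $L$ be a positive integer. If $M$ is large enough, then
$$\nu_M(\s(F))\leq\frac ML\,(\nu_\m(F)+1)\quad\text{for all nonzero }F\in S.$$
\end{prop}

\begin{proof}
Each $\tau_i$ has geometric rank $d=\dim(S)$. By the theorem of Izumi and Rees \cite{Iz2}, \cite{Re}, $\ord(\tau_i(F))$ is therefore bounded by an affine function of $\nu_\m(F)$. Let $g\in\C[[x]]$ be the norm of $F$. Then
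$$\ord(g)\leq\ord(\tau(g))=\sum_i\ord(\tau_i(F))\leq c\,(\nu_\m(F)+1)$$
for an integer $c$ independent of $F$. As $F$ divides $g$ in $S$, it remains to apply Lemma \ref{slope0} with $cL$ in place of $L$.
\end{proof}

\section{Chevalley's lemma for norms}\label{sec-norm}
By a \emph{chart} we mean a ring $\C[[Y]]$, $Y=(u,Y_2,\dots)$, equipped with:
\begin{itemize}
\item positive integer weights, $u$ having weight $1$;
\item convergent series $x_1,\dots,x_d$;
\item commuting derivations $\partial_1,\dots,\partial_d$, which are combinations of the $\partial/\partial Y_l$ with coefficients in $\C\{Y\}[1/u]$, and which satisfy $\partial_ix_i=1$ and $\partial_ix_j=0$ for $i\neq j$.
\end{itemize}
Let $\cB$ be the product of two charts, with projections $\s$ and $\tau$ and with the product of the adic topologies. The $x_i$ and the $\partial_i$ act componentwise on $\cB[1/u]$.

\begin{theorem}\label{norms}
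Let $\cR$ be a $\C[x]$-subalgebra of $\cB$ and let $I$ be a positive integer. Assume the following:
\begin{itemize}
\item[i)] $\cR$ has a dense subalgebra $R$ made of convergent elements, and $\s(R)$ has transcendence degree at most $d$.
\item[ii)] There is $\delta\in\C[x]$, a $u$-monomial in both charts, such that $\delta\,\partial_i\cR\subset\cR$ for all $i$.
\item[iii)] For all large $K$ and all $F\in\cR$, $\nu(\s(F))>IK$ implies $\nu(\tau(F))>2K$.
\end{itemize}
Then there is $C$ such that $\|\tau(G)\|_K\leq C^K\|\s(G)\|_{2IK}$ for all large $K$ and all $G\in\cR$.
\end{theorem}

We first prove such an inequality on a subspace of small codimension. Differential operators will then allow us to remove this restriction.

\begin{lemma}\label{most}
Let $\e>0$. There is $C$ such that, for all large $K$, $\cR$ has a linear subspace $U$ of codimension at most $\e K^d$ on which
$$\|\tau(F)\|_{2K}\leq C^K\|\s(F)\|_{IK}.$$
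\end{lemma}

\begin{proof}
Order the monomials of the first chart by weight, then lexicographically. Let $\Gamma$ be the semigroup of initial exponents of the nonzero elements of $\s(R)$, and let $\Gamma(t)$ be its subset of elements of weight at most $t$. Series with linearly independent initial exponents are algebraically independent. So the group generated by $\Gamma$ has rank at most $d$, and $\#\Gamma(t)=O(t^d)$. By density, the ideal $\mathfrak a:=\{F\in\cR:\nu(\s(F))>IK\}$ has codimension $\#\Gamma(IK)$.

Fix $\e'>0$. Choose a finitely generated submonoid $\Gamma_0\subset\Gamma$ that generates the same group, and whose cone fills all but a small part of the volume of the cone of $\Gamma$. By Khovanskii's theorem \cite{K-K}, $\Gamma_0$ contains all the points of this group that lie in some translate of its cone. Counting lattice points, we may thus assume that $\#(\Gamma(t)\setminus\Gamma_0)\leq\e't^d$ for large $t$.

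Lift the generators of $\Gamma_0$ to $R$, with initial coefficient $1$. For each $\gamma\in\Gamma_0\cap\Gamma(IK)$, some product $F_\gamma$ of at most $IK$ of these lifts has initial term $Y^\gamma$ in the first chart. By the Cauchy inequalities, $\|\s(F_\gamma)\|_{IK}$ and $\|\tau(F_\gamma)\|_{2K}$ are at most $C^K$.

Let $\mathsf M$ be the square matrix of the coefficients of $Y^{\gamma'}$ in $\s(F_\gamma)$, for $\gamma,\gamma'\in\Gamma_0\cap\Gamma(IK)$. It is unitriangular, so the product of its singular values is $1$. All of them are at most $C_1^K$ for some $C_1>1$. Hence the proportion of those smaller than $C_1^{-K/\e'}$ is at most $\e'$. On the span $V$ of the right singular vectors of the others, we have $|c|\leq C_1^{K/\e'}|\mathsf Mc|$. Set
$$U:=\Big\{\sum c_\gamma F_\gamma:\ c\in V\Big\}+\mathfrak a.$$
Both seminorms of the statement vanish on $\mathfrak a$, by iii). So the required inequality holds on $U$. The codimension of $U$ is at most $\e'(IK)^d+\e'\#\Gamma(IK)$, which is at most $\e K^d$ if $\e'$ is small.
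\end{proof}

For a given $K$, a \emph{word} is a product of operators taken among the $x_i$ and the $\xi_i:=\partial_i/K$. Let $\mathcal D_j$ be the Hermitian space with orthonormal basis $x^\alpha\xi^\beta$, $|\alpha|+|\beta|\leq j$.

\begin{lemma}\label{simple}
Let $j\leq K$ and let $D\in\mathcal D_j$ have norm $1$. Then $\mathrm{id}=\sum_sc_sW_sDW'_s$, where $W_s$ and $W'_s$ are words of length at most $2j$ and $\sum|c_s|\leq C^K$. The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Identify $D$ with a commutative polynomial $p(X)$ in $X=(x,\xi)$, by means of the basis above. Then $x_ip$, $\xi_ip$, $\partial p/\partial x_i$ and $\partial p/\partial\xi_i$ correspond to $x_iD$, $D\xi_i$, $K[\xi_i,D]$ and $K[D,x_i]$. Some coefficient $p_\kappa$ has modulus at least $(\dim\mathcal D_j)^{-1/2}$. Taylor's formula gives
$$p_\kappa=\sum_{|\kappa+\kappa'|\leq j}\frac{(-X)^{\kappa'}}{\kappa!\,\kappa'!}\,\frac{\partial^{\kappa+\kappa'}p}{\partial X^{\kappa+\kappa'}}.$$
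Read this as an identity of operators and expand the commutators. The sum of the moduli of the coefficients is at most $\sum_{\kappa'}(2K)^{|\kappa+\kappa'|}/(\kappa!\,\kappa'!)\leq\exp(8dK)$. Dividing by $p_\kappa$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norms}]
There is a positive integer $b\geq\nu(\tau(\delta))$ such that, in both charts,
\begin{equation}\label{word}
\|Wf\|_t\leq C^K\|f\|_{t+bl}
\end{equation}
for every power series $f$, every $t\leq2IK$ and every word $W$ of length $l\leq K$. To see this, multiply each coefficient of weight $k$ by $r^k$, for a small fixed $r$. This changes the seminorms by a factor at most $C^K$. Each letter then acts with a bounded norm and a bounded loss of weight, because all the exponents involved are $O(K)$.

Set $j:=\lfloor K/(6b)\rfloor$. Since $\dim\mathcal D_j=\binom{j+2d}{2d}$, there is $\e>0$ such that $(\e K^d)^2<\dim\mathcal D_j$ for all $K$. Let $U$ be given by Lemma \ref{most} for this $\e$. Let $G\in\cR$ and $G^*:=\delta^{3j}G$. By ii), the words of length at most $3j$ send $G^*$ into $\cR$.

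Let $\mathcal Q$ be the Hermitian space whose orthonormal basis consists of the formal words of length at most $2j$. Its dimension is at most $C^K$. Let $\mathcal Q_0$ be the subspace of those $Q$ with $QG^*\in U$, and let $Q_1,\dots,Q_k$ be an orthonormal basis of its orthogonal complement. We have $k\leq\e K^d$. By the choice of $\e$, there is $D\in\mathcal D_j$ of norm $1$ such that
$$DQ_iG^*\in U\quad\text{for }1\leq i\leq k.$$

Apply Lemma \ref{simple} to $D$. Write each $W'_s$ as $Q_0+\sum a_iQ_i$, where $Q_0\in\mathcal Q_0$ has norm at most $1$ and $|a_i|\leq1$. Then
$$W_sDW'_sG^*=W_sD(Q_0G^*)+\sum_ia_iW_s(DQ_iG^*).$$
Each element $F$ in parentheses lies in $U$. By Lemma \ref{most} and (\ref{word}) in the first chart, it satisfies
$$\|\tau(F)\|_{2K}\leq C^K\|\s(F)\|_{IK}\leq C^K\|\s(G)\|_{2IK}.$$
Since $3jb\leq K/2$, inequality (\ref{word}) in the second chart now gives, after summing over $s$,
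$$\|\tau(G^*)\|_{3K/2}\leq C^K\|\s(G)\|_{2IK}.$$
Finally $\tau(\delta)$ is a convergent $u$-monomial of order at most $b$. Hence $\|\tau(G)\|_K\leq C^K\|\tau(G^*)\|_{3K/2}$.
\end{proof}

\section{A quantitative form of Gabrielov's theorem}\label{sec-gab}
We return to the data (a)--(d), and write $Z=\sum Z_{\alpha\beta}y^\alpha w^\beta$. Let $\|P\|_K$ be the sum of the seminorms $\|\cdot\|_K$ of the coefficients of $P$.

\begin{theorem}\label{quant}
For every $\lambda>0$ there is $C$ such that, for all $K\geq1$,
$$\|P\|_K\leq C^K\Big(1+\max_{|\alpha|\leq CK,\ |\beta|\leq\lambda K}|Z_{\alpha\beta}|\Big)^e.$$
\end{theorem}

In particular $P$ converges if $Z$ does, which is the essential case of Theorem \ref{known} i). Theorem \ref{norms} cannot be applied to $S$, because $z$ may diverge in the charts. We will enlarge $S$ slightly, so that it acquires convergent generators.

\begin{proof}
The linear change of variables made before (\ref{tau}) alters $\|P\|_K$ by a factor at most $C^K$. Choose an integer $L\geq6(q+1)/\lambda$ and a multiple $M$ of $L$ for which Proposition \ref{slope} holds. Set $I:=3M/L$. Fix one of the $\tau_i$ and call it $\tau$.

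The ring $\C[[y,w]]$ is a chart, with the order $\nu_M$, the series $\s(x_i)$ and the derivations $\partial_i=\sum_l(J^{-1})_{li}\,\partial/\partial w_l$. The ring $\C[[u,v']]$ is a chart, with the series (\ref{tau}) and the partial derivatives with respect to them. We identify $S$ with a subring of their product $\cB$ by means of $(\s,\tau)$.\\

\textbf{Step 1:} \emph{The ring $\cR$.}
Let $a$ be such that $\Delta$ divides $u^a$ in $\cB$, and let $N:=2a+4aI+1$. Let $\Delta_0$ and $P_0$ be obtained from $\Delta$ and $P$ by deleting the terms of degree at least $N$ in $x$. Since $x_i\in u\cB$, $\Delta_0$ and $\Delta$ differ by a unit of $\cB$. So the elements
$$t_\alpha:=x^\alpha/\Delta_0^2,\qquad|\alpha|=N,$$
are convergent and lie in $u^{N-2a}\cB$. Let $\cR\subset\cB$ be the ring of all power series in $x$, $z$ and the $t_\alpha$. It is a complete Noetherian local ring. Let $\mathfrak t$ be its ideal generated by the $t_\alpha$.

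We have $\Delta-\Delta_0\in\Delta_0^2\mathfrak t$, so $\Delta$ and $\Delta_0$ differ by a unit of $\cR$. Hence $P'(z)$, which divides $\Delta$ in $S$, divides $\Delta_0$ in $\cR$. Moreover $P_0(z)$ and $P_0'(z)-P'(z)$ lie in $\Delta_0^2\mathfrak t$. It follows that $P_0(z)\in P_0'(z)^2\mathfrak t$. By Hensel's lemma, $P_0$ has a root $z_0\in z+\mathfrak t$.

The elements $x_i$, $z_0$ and $t_\alpha$ generate the maximal ideal of $\cR$. So they generate a dense subalgebra $R$. In each chart they are algebraic over $\C[x]$, hence convergent. This is condition i) of Theorem \ref{norms}. Condition ii) holds with $\delta=\Delta_0^2$, by the chain rule and the formulas
$$P'(z)\,\partial_iz=-\frac{\partial P}{\partial x_i}(z),\qquad\Delta_0^2\,\partial_it_\alpha=\partial_ix^\alpha-2\Delta_0(\partial_i\Delta_0)\,t_\alpha.$$

\textbf{Step 2:} \emph{Condition iii).}
Let $K>4a$ and let $F\in\cR$ satisfy $\nu_M(\s(F))>IK$. Set $j:=\lfloor IK/(N-2a)\rfloor+1$, so that $2aj<K$. Write $F=F'+F''$, where $F''\in\mathfrak t^j$ and $F'$ is a polynomial of degree less than $j$ in the $t_\alpha$ with coefficients in $S$. In both charts the order of $F''$ exceeds $IK\geq3K$.

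The element $H:=\Delta_0^{2j}F'$ lies in $S$, and $\nu_M(\s(H))>IK$. Proposition \ref{slope} gives $\nu_\m(H)\geq3K$. Hence $\ord(\tau(F'))\geq3K-2aj>2K$, and so $\ord(\tau(F))>2K$.\\

\textbf{Step 3:} \emph{Conclusion.}
Theorem \ref{norms}, applied to $G=z$, gives for all $i$ and all large $K$
$$\|\tau_i(z)\|_{(q+1)K}\leq C^K\|Z\|_{2I(q+1)K}\leq C^K\|Z\|_{\lambda MK}.$$
The last seminorm is taken for $\nu_M$. It involves only the $Z_{\alpha\beta}$ with $|\alpha|\leq\lambda MK$ and $|\beta|\leq\lambda K$. The substitution (\ref{tau}) sends distinct monomials of degree at most $K$ to distinct monomials of degree at most $(q+1)K$. Therefore
$$\|P\|_K\leq\prod_{i=1}^e\big(1+\|\tau_i(z)\|_{(q+1)K}\big).$$
This proves the theorem for large $K$, and we enlarge $C$ to cover the other values.
\end{proof}

\section{Regular singular homomorphisms}\label{sec-reg}
Let $A:=\C\{x_1,\dots,x_n\}$, $\theta:=u\,\partial/\partial u$ and $\K:=\Frac(\C\{v\})$. A \emph{lattice} of a finite dimensional $\K((u))$-vector space is the $\K[[u]]$-span of a basis. An operator $\nabla=\theta-\mathsf A$, where $\mathsf A$ is a square matrix over $\K((u))$, is \emph{regular singular} if it preserves some lattice. This property passes to stable subspaces, quotients and extensions \cite[II.1]{De}.

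\begin{definition}\label{defreg}
Let $\phi:A\lgw\C\{u,v\}$ be a homomorphism whose components $\phi_i:=\phi(x_i)$ are divisible by $u$, and let $f\in\C\{u,v\}^k$. We say that $X:=(\phi_1,\dots,\phi_n,f)$ is \emph{regular singular} if there are $h\in A[F_1,\dots,F_k]$, with $h(X)\neq0$, and a vector field $\eta$ in the variables $(x,F)$, with components in $h^{-1}A[F]$, such that
\begin{itemize}
\item[i)] $\theta X=\eta(X)$;
\item[ii)] the linearized operator $\nabla:=\theta-D\eta(X)$ is regular singular.
\end{itemize}
\end{definition}

For a function $g$ of $(x,F)$ and a vector $Y$, the chain rule and i) give
\begin{equation}\label{chain}
\theta\big(dg(X)Y\big)=d(\eta g)(X)Y+dg(X)\nabla Y.
\end{equation}

\begin{theorem}\label{main}
Let $(\phi,f)$ be regular singular and let $R:=\phi(A)[f]$. Then the map $R\otimes_A\wdh A\lgw\C[[u,v]]$ is injective. In particular $\Ker(\wdh\phi)=\Ker(\phi)\wdh A$.
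\end{theorem}

\subsection{Proof of Theorem \ref{main}}
We need a way to measure divergence. Let $\cK$ be a commutative Banach algebra and let $\rho:[0,\infty)\lgw[2,\infty)$ be nondecreasing. A series $g=\sum g_\alpha X^\alpha\in\cK[[X]]$ is \emph{$\rho$-bounded} if there is $C$ such that $\|g_\alpha\|\leq\rho(C|\alpha|)^{C|\alpha|}$ for all $\alpha\neq0$. Convergent series are $\rho$-bounded.

\begin{lemma}\label{growth}
The $\rho$-bounded series are stable under sums, products, division by a variable, substitution of series without constant term, and the implicit function theorem.
\end{lemma}

\begin{proof}
The claim on division is clear. Set $|g|_{k,\e}:=\sum_{|\alpha|\leq k}\|g_\alpha\|\e^{|\alpha|}$, which is submultiplicative. Then $g$ is $\rho$-bounded if and only if, for some $C$, the numbers $|g|_{k,\e_k}$ with $\e_k:=\rho(Ck)^{-C}$ are bounded. In that case, given $C'$, we get $|g-g(0)|_{k,\e_k}\leq\rho(C'k)^{-C'}$ by increasing $C$. This settles sums, products and substitutions.

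An implicit equation can be written $Y=g(X,Y)$, where $g$ and $\partial g/\partial Y$ vanish at the origin. For $|\alpha|\leq k$ we have $\|g_\alpha\|\leq s^{|\alpha|}$, with $s:=\rho(Ck)^C$. Let $\delta:=cs^{-2}$, with $c$ a small constant. Then $Y\mapsto g(X,Y)$ preserves the set of series without constant term such that $|Y|_{k,\delta^2}\leq\delta$. The iterates of $0$ tend formally to the solution, which therefore lies in this set.
\end{proof}

\textbf{Step 1:} \emph{Reduction to (\ref{G}) in the case $k=0$.}
Add a variable $s$ to $v$. Define $\phi^+$ on $\C\{x,T_0,\dots,T_k\}$ by $x\mapsto\phi$, $T_0\mapsto us$ and $T_i\mapsto usf_i$. The vector $(\phi,f,us)$ is a solution of the field $\eta+T_0\,\partial/\partial T_0$. In the coordinates $x$, $T_0$ and $T_i=T_0F_i$, this field is meromorphic, and its denominator does not vanish on $\phi^+$. By (\ref{chain}), the Jacobian matrix of this change of coordinates conjugates the linearized operators. So $\phi^+$ is regular singular, with no auxiliary function.

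A series lies in $\Ker(\wdh{\phi^+})$ if and only if each of its homogeneous components $G$ with respect to $T$ satisfies $G(\phi,1,f)=0$. Hence, if $\phi^+$ satisfies (\ref{G}), the kernel of $\wdh A[F]\lgw\C[[u,v]]$ is generated by elements of $A[F]$. This is the assertion of the theorem.

From now on $k=0$. Let $\p:=\Ker(\wdh\phi)$ and $d:=\dim(\wdh A/\p)$. We may assume that $0<d<n$. After a linear change of variables, $\wdh A/\p$ is a finite extension of $\C[[x']]$, where $x':=(x_1,\dots,x_d)$. Then $\phi':=(\phi_1,\dots,\phi_d)$ satisfies (a). For $l>d$, let $P_l\in\C[[x']][x_l]$ be the minimal polynomial of $x_l$. It is an irreducible Weierstrass polynomial, whose discriminant we denote by $\Delta_l$. Set
$$\rho(K):=\max\Big(\{2\}\cup\big\{\|P_l\|_j^{1/j}:\ l>d,\ 1\leq j\leq K\big\}\Big).$$
The $P_l$ are $\rho$-bounded. It suffices to prove that $\rho$ is bounded. Indeed the $P_l$ then converge, so that $r_3\leq d=r_2$.\\

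\textbf{Step 2:} \emph{Choice of a lattice.}
Since $u$ divides the $\phi_i$, the series $\wdh\phi(g)$ are power series in $u$ whose coefficients are holomorphic in $v$ on a polydisc independent of $g$. By i) of Definition \ref{defreg}, $\p$ is stable under $h\eta$. So, by (\ref{chain}), the space
$$T:=\{Y\in\K((u))^n:\ dg(\phi)Y=0\text{ for all }g\in\p\}$$
is stable under $\nabla$. We have $\partial P_l/\partial x_l\notin\p$, so the $P_l$ generate $\p\wdh A_\p$. Thus the projection $\pi$ onto the first $d$ coordinates is an isomorphism from $T$ to $\K((u))^d$.

Let $\Lambda_0$ be a lattice stable under $\nabla$, and set $\Lambda:=(T\cap\Lambda_0)+u^N\Lambda_0$. This lattice is stable too, and $\pi(\Lambda)=\pi(T\cap\Lambda)$ if $N$ is large. Choose matrices $\Gamma$ and $J_0$ whose columns are bases of $\Lambda$ and $\pi(\Lambda)$. By truncation we may take their entries in $\K[u,u^{-1}]$. Let $\widetilde J_0$ be the lift of $J_0$ to $T$. Then the matrices
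\begin{equation}\label{nopole}
\Gamma^{-1}\nabla\Gamma,\qquad\Gamma^{-1}\widetilde J_0,\qquad\Pi:=J_0^{-1}\pi\Gamma
\end{equation}
contain no negative power of $u$.

All the coefficients of the powers of $u$ met so far are meromorphic on one polydisc. We move the origin of the variables $v$ to a general point of it. This changes neither $\p$ nor the above property of (\ref{nopole}). Now the entries of $\Gamma^{\pm1}$ and $J_0^{\pm1}$ lie in $\C\{u,v\}[1/u]$, and the series $h(\phi)$, $\Delta_l(\phi')$ and $(\partial P_l/\partial x_l)(\phi)$ are $u$-monomials. Let $\cK$ be the Banach algebra of series in $v$ that converge absolutely on a sufficiently small closed polydisc.\\

\textbf{Step 3:} \emph{A formal parametrization.}
Let $a_l$ be the order in $u$ of $(\partial P_l/\partial x_l)(\phi)$, and let $a>\max a_l$. Let $t=(t_1,\dots,t_d)$. The implicit function theorem applies to
$$u^{-a-a_l}P_l(\phi'+u^{2a}t,\ \phi_l+u^aY_l)=0.$$
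By Lemma \ref{growth}, its solution $Y_l\in(t)\cK[[u,t]]$ is $\rho$-bounded. For a large integer $b$, substitute $t=u^{b-2a}J_0w$ and set
$$J:=u^bJ_0,\qquad\Phi:=\big(\phi'+Jw,\ (\phi_l+u^aY_l)_{l>d}\big).$$
For each $l>d$, the data $\phi'$, $J$, $P_l$ and $Z=\Phi_l$ satisfy (a)--(d). The kernel of $g\mapsto g(\Phi)$ is a prime ideal containing the $P_l$, so its height is at least $n-d$. Setting $w=0$, we see that it is contained in $\p$. Hence it equals $\p$.

The linear part in $w$ of $\Phi-\phi$ is $u^b\widetilde J_0w$. The terms of higher degree are divisible by $u^{2b-c}$, with $c$ independent of $b$. So, by (\ref{nopole}), for large $b$ we can write
$$\Phi=\phi+u^b\,\Gamma\,\Theta,\qquad\Theta\in(w)\cK[[u,w]]^n.$$
The vector $\Theta$ is $\rho$-bounded, and $\Pi\Theta=w$.\\

\textbf{Step 4:} \emph{The equation of $\Theta$.}
For a vector $V$ of $n$ new variables, set
$$\chi(V):=u^{-b}\Gamma^{-1}\big(\eta(\phi+u^b\Gamma V)-\eta(\phi)-\theta(u^b\Gamma)V\big).$$
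Its linear part in $V$ is $-(b+\Gamma^{-1}\nabla\Gamma)V$, which has no pole. Since $h(\phi)$ is a $u$-monomial, the other terms are divisible by $u^{b-c}$, with $c$ independent of $b$. So, for large $b$, both $\chi$ and $\zeta(V):=\Pi\chi(V)+(\theta\Pi)V$ are convergent series in $(u,v,V)$ that vanish at $V=0$. We now fix $b$.

The vector $\eta(\Phi)-\theta\Phi=u^b\Gamma(\chi(\Theta)-\theta\Theta)$ is annihilated by the forms $dP_l(\Phi)$, because $\p$ is stable under $h\eta$ and vanishes on $\Phi$. The columns of $\partial\Phi/\partial w$ form a basis of the common kernel of these forms over $\cK((u))[[w]]$. Hence $\chi(\Theta)-\theta\Theta=(\partial\Theta/\partial w)\,\omega$ for some vector $\omega$. Multiplying by $\Pi$ and using $\Pi\Theta=w$, we find $\omega=\zeta(\Theta)$. Thus
\begin{equation}\label{pde}
\theta\Theta=\chi(\Theta)-\frac{\partial\Theta}{\partial w}\,\zeta(\Theta).
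\end{equation}

\textbf{Step 5:} \emph{The divergence of $\Theta$ is transversal.}
Write $\Theta=\sum\Theta_{i\beta}u^iw^\beta$. We claim that there is $C_0$ such that
\begin{equation}\label{trans}
\|\Theta_{i\beta}\|\leq C_0^{\,i}\,\rho(C_0|\beta|)^{C_0|\beta|}\quad\text{for all }i,\beta.
\end{equation}
For $i=O(|\beta|)$ this holds because $\Theta$ is $\rho$-bounded. For the other coefficients we use (\ref{pde}).

Fix positive integers $k$ and $i_0$, and consider the submultiplicative seminorm
$$|g|:=\sum_{i\leq i_0,\ |\beta|\leq k}\|g_{i\beta}\|\,r^i\e^{|\beta|}.$$
For vectors we add the norms of the components. The constants below do not depend on $k$ or $i_0$. There are $r_0\leq1$ and $C_1$ such that $|\chi(\Theta)|$ and $|\zeta(\Theta)|$ are at most $C_1|\Theta|$ whenever $r\leq r_0$ and $|\Theta|\leq r_0$. Set $C_2:=3+\sum_{|\beta|=1}\|\Theta_{0\beta}\|$, and choose an integer $\ell\geq2C_1C_2(1+C_2)$. Split $\Theta=\Theta'+\Theta''$, where $\Theta'$ collects the terms with $i\leq\ell|\beta|$.

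Choose $r_1\in(0,r_0]$ so that $\sum_{1\leq i\leq\ell,\,|\beta|=1}\|\Theta_{i\beta}\|r_1^i\leq1$. Take $\e:=\rho(Ck)^{-C}$ with $C$ large. Then $C_2\e\leq r_0$. Since $\Theta$ is $\rho$-bounded, the terms of $\Theta'$ with $|\beta|\geq2$ contribute at most $\e$ to $|\Theta'|$. Hence $|\Theta'|\leq(C_2-1)\e$ for all $r\leq r_1$.

Suppose that $|\Theta''|\leq\e$ for some $r\leq r_1$, so that $|\Theta|\leq C_2\e$. On the left of (\ref{pde}), a coefficient $\Theta_{i\beta}$ of $\Theta''$ is multiplied by $i>\ell|\beta|\geq\ell$. On the right, differentiation in $w$ produces factors at most $|\beta|$ in the coefficient of $u^iw^\beta$, because $\zeta(\Theta)\in(w)$. Therefore
$$|\Theta''|\leq\frac1\ell\Big(|\chi(\Theta)|+\frac{|\Theta|\,|\zeta(\Theta)|}{\e}\Big)\leq\frac{C_1C_2(1+C_2)}{\ell}\,\e\leq\frac\e2.$$
Now $|\Theta''|$ is a polynomial in $r$ that vanishes at $r=0$. By continuity, $|\Theta''|\leq\e/2$ for $r=r_1$. Thus $\|\Theta_{i\beta}\|\leq r_1^{-i}\e^{-|\beta|}$ for $i\leq i_0$ and $|\beta|\leq k$. As $i_0$ is arbitrary, taking $k=|\beta|$ proves (\ref{trans}).\\

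\textbf{Step 6:} \emph{Conclusion.}
By (\ref{trans}), after increasing $C_0$, the coefficient of $y^\alpha w^\beta$ in each $\Phi_l$ is at most $C_0^{|\alpha|+1}\rho(C_0|\beta|)^{C_0|\beta|}$ in modulus. Let $e$ be the largest degree of the $P_l$. Theorem \ref{quant}, with $\lambda:=1/(2eC_0)$, gives
$$\|P_l\|_K\leq C^K\rho(K)^{K/2}\quad\text{for all }l>d\text{ and }K\geq1.$$
By the definition of $\rho$, this implies $\rho(K)\leq C\rho(K)^{1/2}$ for all $K$. So $\rho$ is bounded, and Theorem \ref{main} is proved.\hfill$\Box$

\subsection{The Euler derivation}

\begin{corollary}\label{euler}
Let $\phi:A\lgw\C\{y\}$ be a homomorphism of analytic algebras, and let $R$ be a finitely generated $A$-subalgebra of $\C\{y\}$ that is stable under $\sum y_j\,\partial/\partial y_j$. Then $R\otimes_A\wdh A\lgw\C[[y]]$ is injective. In particular $\Ker(\wdh\phi)=\Ker(\phi)\wdh A$ and $\wdh\phi(\wdh A)\cap R=\phi(A)$.
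\end{corollary}

\begin{proof}
We may assume that $A=\C\{x\}$, and we write $R=\phi(A)[f]$. The substitution $y=(u,uv_2,\dots,uv_m)$ is injective and transforms the Euler derivation into $\theta$. By assumption, $X=(\phi,f)$ then satisfies $\theta X=\eta(X)$, where $\eta$ has its components in $A[F]$. The matrix $D\eta(X)$ has no pole, so Theorem \ref{main} applies. The last two assertions follow because $\wdh A$ is faithfully flat over $A$.
\end{proof}

The following form of Gabrielov's example \cite{Ga1} shows that no further pole can be allowed.

\begin{ex}\label{gab}
Let $E(t):=\sum_{j\geq0}j!\,t^{j+1}$, so that $t^2E'=E-t$. Set $g:=u/(1-uv)$ and $H:=e^vE(u)-E(g)$. Then $H(u,0)=0$ and
$$\frac{\partial H}{\partial v}=H+g,\qquad u^2\frac{\partial H}{\partial u}=H+g-ue^v.$$
The first equation shows that $H$ converges. Let $\phi$ be defined by $(u,uv,ue^v,H)$. The first three components have no formal relation, since $e^v$ is transcendental. So $\Ker(\wdh\phi)$ is generated by the divergent Weierstrass polynomial
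$$x_4-x_3\frac{E(x_1)}{x_1}+E\Big(\frac{x_1}{1-x_2}\Big),$$
and (\ref{G}) fails. Yet $\phi(A)[v,e^v]$ is stable under $u$ times the Euler derivation.
\end{ex}

\section{The Noetherian case}\label{sec-noeth}
Let $A:=\C\{x\}$ and $\cO:=\C\{y_1,\dots,y_m\}$.

\begin{theorem}\label{noeth}
Let $\phi:A\lgw\cO$ be defined by Noetherian series. Let $N=\cO^r/M$, where $M$ is generated by vectors of Noetherian series, and let $e_1,\dots,e_p\in N$ be classes of such vectors. Define $\Psi:A^p\lgw N$ by $\Psi(a)=\sum\phi(a_i)e_i$. Then the kernel of $\wdh\Psi:\wdh A^p\lgw\wdh N$ is generated by $\Ker(\Psi)$.
\end{theorem}

The statement in the introduction is the case $r=p=1$, $e_1=1$.

\begin{proof}
All the data have their components in one algebra $\cN=\C[f_1,\dots,f_k]$ stable under the partial derivatives. We include the $\phi_i$ and the $y_j$ among the $f_l$. In Steps 1 and 2 we fix an associated prime $\p$ of $N$, of height $c$, and a small irreducible representative $\Sigma$ of its zero set.\\

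\textbf{Step 1:} \emph{There are $g_1,\dots,g_c\in\p\cap\cN$ whose Jacobian matrix has rank $c$ modulo $\p$.}
Take $g_1,\dots,g_{c'}\in\p\cap\cN$ with Jacobian rank $c'$ modulo $\p$, and with $c'$ maximal. Split $y=(y',y'')$ so that $\delta:=\det(\partial g/\partial y'')\notin\p$. Where $\delta\neq0$, the functions $(y',g)$ are local coordinates, and the corresponding partial derivatives preserve $\cN[1/\delta]$. Let $\mathfrak q$ be the ideal of elements of $\cN[1/\delta]$ that vanish on $\Sigma$. By maximality of $c'$, the derivatives with respect to $y'$ preserve $\mathfrak q$. So $\mathfrak q$ vanishes on the manifold $\Sigma':=\{g=0\}$ near each point of $\Sigma\setminus\{\delta=0\}$.

Regard $N$ as a coherent sheaf. Near such a point, $N/(g)^lN$ is a finite module over the functions of $y'$. It is presented by a matrix of Taylor coefficients with respect to $g$, and these are restrictions to $\Sigma'$ of elements of $\cN[1/\delta]$. By Baire's theorem there is a point $y^0\in\Sigma\setminus\{\delta=0\}$ at which these matrices have their generic rank on $\Sigma$, for all $l$. Their larger minors lie in $\mathfrak q$, so the ranks are locally constant on $\Sigma'$ at $y^0$. Hence the stalks of the $N/(g)^lN$ at $y^0$ are free over the germs in $y'$.

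By Krull's intersection theorem, no nonzero germ in $y'$ is a zero divisor on $N_{y^0}$. But $N$ contains a copy of $\cO_\Sigma$. So no such germ vanishes on $\Sigma$. Thus $\Sigma=\Sigma'$ near $y^0$, and $c'=c$.\\

\textbf{Step 2:} \emph{A regular singular parametrization of $\Sigma$.}
Choose general linear coordinates $y=(y',y'')$, where $y''$ has $c$ components. Then $\cO/\p$ is finite over $\C\{y'\}$, and $\det(\partial g/\partial y'')\notin\p$. By the Abhyankar--Jung Theorem, the minimal polynomials of the $y''_j$ split after a substitution $y'=(u^q,u^qv)$. So this substitution extends to a homomorphism $\psi:\cO\lgw\C\{u,v\}$ with $\Ker(\wdh\psi)=\p\wdh\cO$. By finiteness, its components $\psi_j$ are divisible by $u$. If $c=m$ we take all $\psi_j=0$. We claim that $X:=\psi(f)$ is regular singular.

Let $Q_j$ be polynomial vector fields on $\C^k$ such that $\partial f/\partial y_j=Q_j(f)$, and which act as $\partial/\partial y_j$ on the coordinates $y$. Regard the $g_i$ as polynomials on $\C^k$. Let $\eta=\sum b_jQ_j$ be the rational vector field determined by
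$$\eta(y'_j)=qy'_j,\qquad\eta(g_i)=0.$$
Its denominator does not vanish on $X$. The $\theta\psi_j$ satisfy the same linear equations as the $b_j(X)$. Hence $b_j(X)=\theta\psi_j$ and $\theta X=\eta(X)$. The linearized operator is
$$\nabla Y=\nabla_0Y-\sum_j\big(db_j(X)Y\big)Q_j(X),\qquad\nabla_0:=\theta-\sum_j(\theta\psi_j)\,DQ_j(X).$$
The operator $\nabla_0$ has no pole. It annihilates the $Q_j(X)$, by the symmetry of the second derivatives of $f$. So the span $V$ of these vectors is stable under both operators, and they induce the same regular singular operator on the quotient by $V$. On $V$, the forms $u^{-q}dy'_j$ and $dg_i$ are coordinates in which $\nabla=\theta$, by (\ref{chain}). Thus $\nabla$ is regular singular.\\

\textbf{Step 3:} \emph{$\Ker(\wdh\Psi)$ is the kernel of a convergent differential operator.}
The associated primes of $\wdh N$ are the ideals $\wdh\p=\p\wdh\cO$. By primary decomposition, for large $l$ the module $\wdh N$ embeds in the product of the $\wdh N_{\wdh\p}/\wdh\p^{\,l}\wdh N_{\wdh\p}$. Let $\mathbb L:=\Frac(\C[[u,v]])$ and $t=(t_1,\dots,t_c)$. The map
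$$\wdh\cO_{\wdh\p}\lgw\mathbb L[[t]],\qquad G\longmapsto G(\psi',\psi''+t),$$
is a local homomorphism of regular local rings of dimension $c$. By Step 1, the image of $\wdh\p$ generates $(t)$. So this map is faithfully flat.

It follows that $G\in\wdh\cO^r$ vanishes in $\wdh N$ if and only if, for each $\p$, its image in $(\mathbb L[t]/(t)^l)^r$ lies in the submodule generated by the image of $M$. This is a finite system of linear equations in the $\wdh\psi(\partial^\alpha G)$, $|\alpha|<l$, with coefficients in $\psi(\cN)$. By the chain rule, $\wdh\Psi(a)=0$ is therefore equivalent to a family of equations
$$\sum_{i,\ |\beta|<l}\wdh\psi\,\wdh\phi(\partial^\beta a_i)\,\gamma_{i\beta}=0,$$
one for each $\p$, where the $\gamma_{i\beta}$ are vectors with components in $\psi(\cN)$.

Let $E_\p$ be the $A$-module generated by these vectors, $A$ acting through $\psi\circ\phi$. By Step 2, Theorem \ref{main} and flatness, $E_\p\otimes_A\wdh A$ embeds in a power of $\C[[u,v]]$. Let $E:=\bigoplus_\p E_\p$, and define $D:A^p\lgw E$ by $D(a):=\big(\sum(\partial^\beta a_i)\gamma_{i\beta}\big)_\p$. The same formula defines $\wdh D:\wdh A^p\lgw\wdh E$, and we have shown that $\Ker(\wdh\Psi)=\Ker(\wdh D)$.\\

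\textbf{Step 4:} \emph{Conclusion.}
Let $E':=\bigoplus_{|\beta|<l}E\,\partial^\beta$ be the space of differential operators from $A$ to $E$ of order less than $l$. Let $A$ act on it by multiplication at the source. For the filtration by the order, the graded pieces are sums of copies of $E$. Hence $E'\otimes_A\wdh A=\bigoplus\wdh E\,\partial^\beta$.

The map $D':A^p\lgw E'$ given by $D'(a)(h):=D(ha)$ is $A$-linear. The kernel of $D'\otimes_A\wdh A$ consists of the $a$ such that $\wdh D(ha)=0$ for all $h$. Since $\Ker(\wdh D)=\Ker(\wdh\Psi)$ is a submodule, this kernel is $\Ker(\wdh\Psi)$. By flatness it is generated by convergent vectors, and these lie in $\Ker(\Psi)$.
\end{proof}

\begin{corollary}\label{nested}
Let $M_1$, $M_2$ be matrices and let $b$ be a vector, all with Noetherian entries in $\C\{x,y\}$. Assume that
$$M_1\,\wdh a(x)+M_2\,\wdh c(x,y)=b$$
for some vectors of formal power series $\wdh a(x)$ and $\wdh c(x,y)$. Then, for every $k$, there is a convergent solution $(a(x),c(x,y))$ that agrees with $(\wdh a,\wdh c)$ up to order $k$.
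\end{corollary}

\begin{proof}
Apply Theorem \ref{noeth} to the inclusion $\C\{x\}\subset\C\{x,y\}$, to $N:=\operatorname{Coker}(M_2)$ and to $\Psi(a,a_0):=M_1a-a_0b$. The vector $(\wdh a,1)$ can be approximated to any order by elements $(a,a_0)$ of $\Ker(\Psi)$. Dividing by the unit $a_0$, we may assume that $a_0=1$.

Then $M_1(\wdh a-a)$ lies in the formal image of $M_2$ and has arbitrarily high order. By the Artin--Rees Lemma it equals $M_2\wdh c\,'$, with $\ord(\wdh c\,')>k$. So $\wdh c+\wdh c\,'$ is a formal solution of the convergent linear system $M_2c=b-M_1a$. By faithful flatness, it can be approximated to order $k$ by a convergent solution $c$.
\end{proof}

\end{document}
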